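\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\renewcommand{\paragraph}[1]{\vspace{.35cm}\noindent\textbf{#1.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[A Short Proof of the Tail-Size Bound for Cup Games]
{Why Asymmetry Helps: A Short Proof of the Tail-Size Bound for Cup Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $p$-processor cup game, a filler repeatedly pours $p$ units of water
into $n$ cups, and an emptier responds by taking up to one unit from each of
$p$ cups. Kuszmaul (STOC 2021) proved that a randomized emptier, the asymmetric
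smoothed greedy algorithm, keeps the \emph{tail size} (the number of cups
holding at least $2$ units) at $O(\log n\log\log n+p\log p)$ and the
\emph{backlog} (the largest fill) at $O(\log\log n+\log p)$, for $\poly n$
steps with high probability.

We give a short proof of this theorem from first principles. It consists of one
exponential-moment estimate and two deterministic lemmas, and it uses no
earlier result on cup games.

The proof also improves the tail size to $O(\log n+p\log p)$. A one-paragraph
lower bound shows that this is optimal up to a constant factor whenever
$p\log p=O(\log n)$, and in particular for a single processor.
\end{abstract}

\maketitle

\section{Introduction}

The \defn{$p$-processor cup game} is played on $n$ cups that start out empty. A
step has two moves. First the \defn{filler} pours at most $p$ units of water,
with at most $1$ unit going to any one cup. Then the \defn{emptier} picks at
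most $p$ cups and takes up to $1$ unit from each. The emptier may use
randomness, and the filler is \defn{oblivious}: its moves are independent of
the emptier's random choices.

The game models $p$ processors trying to keep up with work that arrives at $n$
tasks \cite{Liu69,Adler03}, and it is a standard tool for deamortizing data
structures \cite{DS87,DR91,Flush20}. Two quantities measure how far the emptier
has fallen behind. The \defn{backlog} is the largest fill of any cup, and the
\defn{tail size} is the number of cups whose fill is at least $2$.

\paragraph{Past work on backlog}
Emptying greedily from the fullest cups gives backlog $O(\log n)$. For $p=1$
this goes back to Dietz and Sleator \cite{DS87} and Adler et al.\
\cite{Adler03}; the harder case $p>1$ is due to Kuszmaul \cite{K20}. Dietz and
Raman \cite{DR91} showed that randomization helps when the emptier may flush a
cup completely. Bender, Farach-Colton and Kuszmaul \cite{BFK19} introduced the
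smoothed greedy algorithm, which starts each cup at a random offset, and
analyzed it against a slightly weakened filler. Kuszmaul \cite{K20} then proved
that it has backlog $O(\log\log n+\log p)$ for $\poly n$ steps of the original
game, with high probability.

\paragraph{Past work on tail size}
In \cite{K21}, Kuszmaul added random priorities to smoothed greedy. His main
theorem \cite[Theorem~4.10]{K21} states that, with high probability and for
$\poly n$ steps, the resulting \defn{asymmetric smoothed greedy algorithm} has
\begin{equation}\label{eq:old}
  \text{tail size } O(\log n\log\log n+p\log p)
  \qquad\text{and}\qquad
  \text{backlog } O(\log\log n+\log p).
\end{equation}
For $p=1$ he also proved a lower bound of $\Omega(\log n/\log\log n)$ on the
tail size of any algorithm.

His proof of \eqref{eq:old}, the only one we know of, is indirect. It proves
two concentration results in terms of the ``influence'' of a time interval, and
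feeds them into a square-root recurrence over $\Theta(\log\log n)$ priority
levels. This yields an ``unpredictability guarantee,'' which is converted into
a bound on tail size by constructing a second filler. The proof also imports
the randomized backlog theorem of \cite{K20}. A variant sketched in
\cite[Remark~4.4]{K21} imports the multi-processor analysis of greedy from
\cite{K20} instead.

\paragraph{This paper: a direct analysis}
We analyze the same algorithm, for every $p$, and obtain
\[
  \text{tail size } O(\log n+p\log p)
  \qquad\text{and}\qquad
  \text{backlog } O(\log\log n+\log p).
\]
This contains \eqref{eq:old}. The precise statement, Theorem~\ref{thm:main},
has explicit constants and covers every game length and failure probability.

The proof is a pair of inequalities. A linear recurrence bounds the tail size
in terms of the backlog, and an averaging argument bounds the backlog by the
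logarithm of the tail size. There is no need for influence, unpredictability, a
second filler or a truncated game. Nothing is imported from \cite{K20}: the
averaging argument reproves its bound for multi-processor greedy.

We also raise the lower bound to $\Omega(\log n)$ when $p\le\frac1{16}\log_2 n$
(Theorem~\ref{thm:lower}). Hence the optimal single-processor tail size is
$\Theta(\log n)$.

\paragraph{Relation to earlier techniques}
Several of our ingredients come from the papers above. The independence of
threshold crossings in different cups was observed in \cite{BFK19}. From
\cite{K21} we take the queue of thresholds and the central idea of looking back
to the last time a low-priority cup was dequeued, so as to compare neighboring
priority classes. The variant sketched there also plays tail size and backlog
against each other. Tracking the total fill of the $k$ fullest cups is the
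method of \cite{DS87,Adler03}, and the two halves of our
Lemma~\ref{lem:greedy} correspond to the skewed-average invariants and the
record-setting steps of \cite{K20}.

What is new is the single inequality of Lemma~\ref{lem:crossings}, the use of
dyadic priority classes in a recurrence that counts the tail directly, and the
derivation of both halves of Lemma~\ref{lem:greedy} from one observation.

\paragraph{Related work on other cup games}
Later papers have studied a varying number of processors \cite{KN22}, emptiers
that see only estimates of the fills \cite{JKL26}, and fixed filling rates
under matroid constraints \cite{MMNS26,AMP26}. We do not use their results.

\paragraph{Outline}
Section~\ref{sec:alg} recalls the algorithm, and Section~\ref{sec:overview}
explains the plan. The whole proof of the upper bound is in
Section~\ref{sec:analysis}. Section~\ref{sec:lower} proves the lower bound.

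\paragraph{Conventions}
``With high probability'' means with probability at least $1-n^{-c}$ for any
desired constant $c$, on which the implied constants may depend. Fills are
measured at the ends of steps. Measuring between the two moves instead adds at
most $p$ to the tail size and at most $1$ to the backlog. We write
$H_i=1+\frac12+\dots+\frac1i$, with $H_0=0$.

\section{The Asymmetric Smoothed Greedy Algorithm}\label{sec:alg}

The algorithm and the terminology in this section are those of \cite{K21}.

\paragraph{Algorithm description}
Each cup $j$ receives an \defn{offset} $r_j$ and a \defn{priority} $\pi_j$.
These $2n$ numbers are independent and uniform in $[0,1)$. The emptier treats
cup $j$ as having initial fill $r_j$. All fills in the analysis include this
imaginary water, so they are upper bounds on the true fills.

On its move, the emptier makes a list. The cups with fill at least $2$ come
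first, in decreasing order of fill. The cups with fill in $[1,2)$ follow, in
decreasing order of priority. Ties are broken arbitrarily, and cups with fill
below $1$ are left out. The emptier \defn{serves} the first $p$ cups on the
list, or all of them if there are fewer, by removing exactly $1$ unit from
each.

\paragraph{Thresholds and the queue}
A cup $j$ with fill $f$ \defn{holds} the \defn{thresholds}
$(j,1),\dots,(j,\lfloor f\rfloor)$. The threshold $(j,1)$ is \defn{light} and
the others are \defn{heavy}. The \defn{queue} is the set of all thresholds
currently held, and it is initially empty. A \defn{crossing} occurs each time
the filler causes a threshold to enter the queue. Serving a cup removes its
highest threshold. The tail size is at most the number of heavy thresholds in
the queue.

\section{Technical Overview}\label{sec:overview}

Let $B$ be the largest backlog during the game, and let $M$ be the largest
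number of heavy thresholds in the queue after any step. We will show that
\[
  M=O(pB+\log n)\quad\text{with high probability},
  \qquad\text{and}\qquad
  B\le 2+H_p+H_M\quad\text{always}.
\]
Together these force $B=O(\log\log n+\log p)$, and the bound on $M$ follows.

\paragraph{Bounding the tail by the backlog}
Let $N_k$ count the thresholds in the queue, ignoring the light thresholds of
cups with priority below $2^{-k}$. Thus $N_0$ counts the heavy thresholds. If
$N_k$ is much larger than $pB$, then in some recent interval the emptier worked
at full speed on the thresholds counted by $N_k$, and the filler still made
about $N_k$ more crossings than the emptier could undo.

The filler can get this lucky only by causing crossings in many different cups.
It does not know the priorities, so a fair share of these cups have priority in
$[2^{-k-1},2^{-k})$. Their light thresholds stay in the queue throughout the
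interval, and they are counted by $N_{k+1}$. The outcome is
\[
  N_k\le \tfrac14N_{k+1}+pB+O(2^k(k+\log n)).
\]
The discount $4^{-k}$ beats the cost $2^k$ of the narrowing priority ranges, so
$N_0=O(pB+\log n)$. By contrast, each of the $\Theta(\log\log n)$ equally wide
levels in \cite{K21} costs a factor of $\Theta(\log\log n)$, which is the extra
factor in \eqref{eq:old}.

\paragraph{Bounding the backlog by the tail}
Above height $2$ the algorithm is greedy. Consider the step in which the $k$
fullest cups set their all-time record for water above that height. We show
that the cups at ranks $k$, $k+1$, $p+1$ and all ranks in between are then
within $1$ of each other. Averaging these constraints outward from rank $p+1$,
once in each direction, gives the two harmonic numbers.

\section{Algorithm Analysis}\label{sec:analysis}

This section proves three lemmas and combines them in Theorem~\ref{thm:main}.
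Fix a game of $T$ steps. By conditioning on the filler's random choices, we may
assume that its moves are a fixed sequence. Time $t$ means the end of step $t$,
and time $0$ is the start of the game. Let $B$ be the largest fill of any cup
at times $0,\dots,T$.

For integers $0\le s\le t\le T$ and $k\ge0$, define:
\begin{itemize}
\item $X(s,t)$, the number of crossings in steps $s+1,\dots,t$;
\item $Y_k(s,t)$, the number of cups with priority in $[2^{-k-1},2^{-k})$ that
  have at least one crossing in those steps.
\end{itemize}
Our first lemma is the only probabilistic one.

\begin{lemma}[Surplus crossings require many cups]\label{lem:crossings}
Fix $s$, $t$, $k$ and a real number $a>0$. With probability at least
$1-e^{-a}$,
\[
  X(s,t)-p(t-s)\le \tfrac14Y_k(s,t)+2^{k+3}a .
\]
\end{lemma}

\begin{proof}
Let $c_j$ be the amount poured into cup $j$ in steps $s+1,\dots,t$, and put
$\varphi_j=c_j-\lfloor c_j\rfloor$. The emptier removes only whole units. So
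the fractional part $g_j$ of the fill of cup $j$ at time $s$ is a fixed shift
of $r_j$ modulo $1$, and is uniform in $[0,1)$. For the same reason, the number
of crossings in cup $j$ during these steps is
$\lfloor g_j+c_j\rfloor=\lfloor c_j\rfloor+\xi_j$, where $\xi_j\in\{0,1\}$
depends only on $r_j$ and has mean $\varphi_j$.

Let $\beta_j$ be the indicator of $\pi_j\in[2^{-k-1},2^{-k})$, and set
$Z_j=\xi_j(1-\beta_j/4)$. Since $\sum_jc_j\le p(t-s)$ and
$Y_k(s,t)\ge\sum_j\xi_j\beta_j$, we have
\[
  X(s,t)-p(t-s)-\tfrac14Y_k(s,t)\le\sum_j(Z_j-\varphi_j).
\]
The $Z_j$ are independent, lie in $[0,1]$, and have means
$(1-\lambda)\varphi_j$, where $\lambda=2^{-k-3}$. By convexity and the
inequality $(1-\lambda)e^\lambda\le1$,
\[
  \E\,e^{\lambda Z_j}\le 1+(e^\lambda-1)(1-\lambda)\varphi_j
  \le 1+\lambda\varphi_j\le e^{\lambda\varphi_j}.
\]
Hence $\E\exp\bigl(\lambda\sum_j(Z_j-\varphi_j)\bigr)\le1$. By Markov's
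inequality, $\sum_j(Z_j-\varphi_j)$ exceeds $a/\lambda$ with probability at
most $e^{-a}$.
\end{proof}

Call a threshold \defn{$k$-urgent} if it is heavy or its cup has priority at
least $2^{-k}$. Let $N_k(t)$ be the number of $k$-urgent thresholds in the
queue at time $t$. In particular, $N_0(t)$ is the number of heavy ones. The
next lemma is where the priority rule is used.

\begin{lemma}[The last busy period]\label{lem:busy}
In every play of the game, for every $t\le T$ and $k\ge0$, there is a time
$s\le t$ such that
\[
  N_k(t)\le (p-1)B+X(s,t)-p(t-s)
  \qquad\text{and}\qquad
  Y_k(s,t)\le N_{k+1}(t).
\]
\end{lemma}

\begin{proof}
Call a step \defn{busy} if the emptier removes $p$ thresholds and all of them
are $k$-urgent. Let $s$ be the last step among $1,\dots,t$ that is not busy, or
$s=0$ if there is none.

The cups holding a $k$-urgent threshold form an initial segment of the
emptier's list, and the highest threshold of each is $k$-urgent. So if
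$s\ge1$, there were at most $p-1$ such cups when the emptier moved in step $s$,
and hence also at time $s$. Each cup holds at most $B$ thresholds at time $s$,
so $N_k(s)\le(p-1)B$. This also holds if $s=0$. In steps $s+1,\dots,t$, at most
$X(s,t)$ thresholds that are $k$-urgent enter the queue, and exactly $p(t-s)$
leave it. This proves the first inequality.

Now take a cup counted by $Y_k(s,t)$. Just after its crossing, its light
threshold is in the queue. That threshold is not $k$-urgent, so no busy step
removes it, and it is still there at time $t$. It is $(k+1)$-urgent, so it is
counted by $N_{k+1}(t)$.
\end{proof}

The third lemma uses only the fact that the algorithm is greedy above
height $2$.

\begin{lemma}[A small tail gives a small backlog]\label{lem:greedy}
Let $m\ge p$ be an integer. In every play in which the tail size is at most $m$
at all times $0,\dots,T$, we have $B\le2+H_p+H_{m-p}$.
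\end{lemma}

\begin{proof}
Add permanently empty cups, if needed, so that there are more than $m$ cups.
The \defn{excess} of a cup with fill $f$ is $\max(f-2,0)$. Let $S_i$ be the
maximum, over times $0,\dots,T$, of the sum of the $i$ largest excesses. Put
$S_0=0$ and $d_i=S_i-S_{i-1}$. We may assume $B>2$, so that $d_1=B-2>0$. Since
at most $m$ excesses are positive at any time, $d_{m+1}=0$.

Fix $k$ with $1\le k\le m$, and let $t$ be the first time at which $S_k$ is
attained. Then $t\ge1$, because all excesses start at $0$. Number the cups so
that their excesses at time $t$ are $x_1\ge x_2\ge\cdots$. By the choice of
$t$, the total excess of cups $1,\dots,k$ strictly increased in step $t$. Let
$u$ be the largest excess of a cup not served in step $t$. We claim that
\begin{equation}\label{eq:flat}
  x_k,\ x_{p+1}\le u
  \qquad\text{and}\qquad
  x_{k+1},\ x_{p+1}\ge u-1 .
\end{equation}

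A served cup receives at most $1$ unit and loses $1$ unit, so its excess does
not increase during the step. Thus one of the cups $1,\dots,k$ was not served.
The same is true of one of the cups $1,\dots,p+1$. This gives the upper bounds.

The lower bounds are trivial if $u\le1$, so let $u>1$. The emptier passed over
a cup with excess $u$, so it served $p$ cups with excess at least $u$. Each of
them lost a full unit of excess and kept at least $u-1$. Counting the cup
passed over as well, we get $x_{p+1}\ge u-1$. The filler added at most $p$
units of excess, and the total excess of cups $1,\dots,k$ increased, so these
cups cannot include all $p$ served cups. Hence $x_{k+1}\ge u-1$, which proves
\eqref{eq:flat}.

For every $i$ we have $S_i\ge x_1+\dots+x_i$, with equality for $i=k$. If
$k\le p$, then \eqref{eq:flat} gives $S_k-S_{k-1}\le x_k\le u$ and
$S_{p+1}-S_k\ge(p+1-k)(u-1)$. If $k>p$, it gives $S_k-S_p\le(k-p)u$ and
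$S_{k+1}-S_k\ge u-1$. Eliminating $u$, we obtain
\[
  d_k\le 1+\frac{d_{k+1}+\dots+d_{p+1}}{p+1-k}\quad(1\le k\le p),
  \qquad
  -d_{k+1}\le 1-\frac{d_{p+1}+\dots+d_k}{k-p}\quad(p<k\le m).
\]
In other words, in each of the two sequences
\[
  d_{p+1},\,d_p,\,\dots,\,d_1
  \qquad\text{and}\qquad
  -d_{p+1},\,-d_{p+2},\,\dots,\,-d_{m+1},
\]
every term after the first exceeds the average of its predecessors by at most
$1$. In any such sequence $z_1,z_2,\dots$, the term $z_i$ raises the running
average by at most $1/i$. So the average of $z_1,\dots,z_i$ is at most
$z_1+H_i-1$, and $z_{i+1}\le z_1+H_i$. Therefore $d_1\le d_{p+1}+H_p$ and
$0=-d_{m+1}\le-d_{p+1}+H_{m-p}$. Adding these gives $B-2\le H_p+H_{m-p}$.
\end{proof}

It remains to put the three lemmas together.

\begin{theorem}\label{thm:main}
Let the asymmetric smoothed greedy algorithm play $T$ steps of the
$p$-processor cup game against an oblivious filler. Let $0<\delta\le\frac12$
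and $L=\ln(2T^2/\delta)$. With probability at least $1-\delta$, after every
step,
\[
  \text{the tail size is at most } 40(L+p\ln p)
  \quad\text{and}\quad
  \text{the backlog is at most } 16+4\ln(p+L).
\]
In particular, if $T\le\poly n$, then with high probability the tail size is
$O(\log n+p\log p)$ and the backlog is $O(\log\log n+\log p)$ throughout the
game.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:crossings} with $a=L+k$ to all $0\le s<t\le T$ and all
$k\ge0$. The probability that any of these inequalities fails is at most
$T^2\sum_{k\ge0}e^{-L-k}\le2T^2e^{-L}=\delta$. Assume that none fails. They
hold trivially for $s=t$, so Lemma~\ref{lem:busy} gives
\[
  N_k(t)\le\tfrac14N_{k+1}(t)+(p-1)B+2^{k+3}(L+k)
  \qquad\text{for all $t$ and $k$.}
\]
Multiply by $4^{-k}$ and sum over $k\ge0$. The $N_k(t)$ are bounded by the size
of the queue at time $t$, so the sum telescopes to
\[
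  N_0(t)\le\sum_{k\ge0}\Bigl(4^{-k}(p-1)B+8\cdot2^{-k}(L+k)\Bigr)
  =\tfrac43(p-1)B+16(L+1).
\]
Let $M=\max_tN_0(t)$, which bounds the tail size at all times. Since $L\ge1$,
\begin{equation}\label{eq:M}
  M\le2(p-1)B+32L .
\end{equation}

If $B<1$ there is nothing to prove, so assume $B\ge1$. Then $M\le32(p+L)B$, and
Lemma~\ref{lem:greedy} with $m=p+M$ gives
\[
  B\le2+H_p+H_M\le4+\ln p+\ln\bigl(32(p+L)B\bigr)\le8+2\ln(p+L)+B/2 .
\]
Hence $B\le16+4\ln(p+L)$. Substitute this into \eqref{eq:M}, and use
$p-1\le p\ln p$ and $p\ln(p+L)\le p\ln p+L$. The result is
\[
  M\le32(p-1)+8p\ln(p+L)+32L\le40(L+p\ln p).
\]
For the last assertion take $\delta=n^{-c}$, so that $L=O(\log n)$.
\end{proof}

\begin{rem}
When $p=1$, inequality \eqref{eq:M} does not involve $B$, so the tail bound
needs only Lemmas~\ref{lem:crossings} and~\ref{lem:busy}. For every $p$, the
bound on $M$ also bounds the total amount of water above height $2$, since a
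cup's excess is at most its number of heavy thresholds. Finally, taking $T$ and
$1/\delta$ to be $2^{\polylog n}$ recovers the version for longer games that
\cite{K21} uses in its results on resource augmentation.
\end{rem}

\section{A Matching Lower Bound}\label{sec:lower}

We now show that the $\log n$ term in Theorem~\ref{thm:main} is necessary for
every emptier. The construction adapts the filling strategy of
\cite[Lemma~5.2]{K21}, which in turn follows \cite{DR91,BFK19}. That strategy
guesses, step by step, which of $K$ cups the emptier will serve, and succeeds
with probability at least $K^{-K}$. We guess only which cups are left alone in
each of four rounds, and succeed with probability at least $4^{-K}$.

\begin{theorem}\label{thm:lower}
Suppose that $p\le\frac1{16}\log_2n$. There is an oblivious filling strategy of
$O(\log n)$ steps that, against any emptying algorithm, ends with tail size at
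least $\frac1{32}\log_2n$ with probability at least $n^{-2}$.
\end{theorem}

\begin{proof}
Let $K$ be the largest number of the form $2^bp$, with $b$ an integer, that is
at most $\log_2n$. Then $b\ge4$ and $K\ge\frac12\log_2n$. Fix a set $A_0$ of
$K$ cups, and for $i=0,1,2,3$ let $A_{i+1}$ be a uniformly random half of
$A_i$. Round $i$ lasts $|A_i|/(2p)$ steps, in each of which the filler spreads
$p$ units evenly over $A_i$. So every cup in $A_i$ receives $1/2$ a unit in
round $i$, while the emptier serves at most $|A_i|/2$ cups. Given
$A_0,\dots,A_i$ and the play through round $i$, the set $A_{i+1}$ is still a
uniformly random half of $A_i$. It therefore avoids all cups served in round
$i$ with conditional probability at least $2^{-|A_i|}$. This happens in all
four rounds with probability at least $2^{-2K}\ge n^{-2}$. In that case each of
the $K/16$ cups in $A_4$ has received $2$ units and has never been served.
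\end{proof}

If $p\log p=O(\log n)$, the hypothesis of Theorem~\ref{thm:lower} holds for
large $n$. In this range, Theorems~\ref{thm:main} and~\ref{thm:lower} show that
the best tail size achievable with high probability is $\Theta(\log n)$, and
that the asymmetric smoothed greedy algorithm achieves it. For larger $p$, we
do not determine whether the term $p\log p$ can be lowered to the $\Omega(p)$
that \cite{K21} proves necessary for emptiers with polynomially bounded
backlog.

\end{document}
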